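\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\sign}{\mathrm{sign}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}

\title{Proper Agnostic Learning of Functions of Halfspaces\\
via Greedy Dimension Reduction}
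\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit \emph{proper agnostic learning} of Boolean functions of $K$
halfspaces from standard Gaussian examples in $\R^d$. Tikhonov and Vasilyan
achieved excess error $\eps$ in time
$d^{O(K^2\log(1/\eps)/\eps^2)}+(K/\eps)^{O(K^3/\eps^{2.5})}$ by analyzing
logistic polynomial regression with ridge and nuclear-norm penalties.

We give a short, elementary proof of their theorem. The learner estimates the
low-degree Hermite coefficients of the labels, builds a subspace greedily, and
searches that subspace. A potential made of harmonic numbers bounds the number
of greedy steps. The proof also lowers the second term of the run-time to
$(K/\eps)^{O(K^2\log(K/\eps)/\eps^2)}$.

For one halfspace, the same argument gives run-time
$d^{O(1/\eps^2)}+2^{\widetilde O(1/\eps^2)}$.
\end{abstract}

\section{Introduction}

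This paper is about finding a nearly best classifier in a given class when
nothing is assumed about the labels.

\begin{definition}[Proper Agnostic Learning]
Let $D$ be a distribution on $\R^d\times\{\pm1\}$, and put
$\err_D(h):=\Pr_{(x,y)\sim D}[h(x)\ne y]$. A \emph{proper agnostic learner} for
a class $\mathcal F$ receives $\eps$, $\delta$ and independent examples from
$D$. With probability at least $1-\delta$, it outputs $h\in\mathcal F$ with
\[
\err_D(h)\le\inf_{f\in\mathcal F}\err_D(f)+\eps .
\]
\end{definition}

For general $D$ the problem is NP-hard already for one halfspace
\cite{GR06,FGKP06}, so we take $x$ to be standard Gaussian. Our class is
$\cC_K$, the Boolean functions of $K$ halfspaces, and $\OPT_K$ is the infimum of
$\err_D$ over it. Diakonikolas, Kane, Kontonis, Tzamos and Zarifis
\cite{DKKTZ21} gave a proper learner for $K=1$. Tikhonov and Vasilyan
\cite{TV26} gave a faster one that handles every $K$. We reprove their main
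theorem by a simpler argument, with the run-times in Table~\ref{tab}.

\begin{table}[h]
\centering\footnotesize
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{@{}ccc@{}}
\toprule
\textbf{Class} & \textbf{This Work} & \textbf{\cite{TV26}}\\
\midrule
$\cC_K$ &
$d^{O(K^2\log(1/\eps)/\eps^2)}+(K/\eps)^{O(K^2\log(K/\eps)/\eps^2)}$ &
$d^{O(K^2\log(1/\eps)/\eps^2)}+(K/\eps)^{O(K^3/\eps^{2.5})}$\\
Halfspaces &
$d^{O(1/\eps^2)}+(1/\eps)^{O(\log(1/\eps)/\eps^2)}$ &
$d^{O(1/\eps^2)}+(1/\eps)^{O(1/\eps^{2.5})}$\\
\bottomrule
\end{tabular}
\caption{Run-times of the two proper learners for constant $\delta$.}
\label{tab}
\end{table}

\paragraph{Comparison with improper learners and lower bounds.}
The exponents of $d$ in the table are those of improper polynomial regression
\cite{KKMS08,DKN10,PSW26}. For one halfspace, statistical query algorithms need
an exponent of order $1/\eps^2$ \cite{DKPZ21}. The second term in each entry is
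the extra cost of returning a proper hypothesis.

\subsection{Our Contributions}

\begin{theorem}[Proper learning of Boolean functions of halfspaces]
\label{thm:main}
Let $K\ge1$ and $\eps,\delta\in(0,1/2)$, and let $D$ be any distribution on
$\R^d\times\{\pm1\}$ with $x$-marginal $\cN(0,I_d)$. Algorithm~\ref{alg} uses
$d^{O(K^2\log(1/\eps)/\eps^2)}\log(1/\delta)$ examples and time
\[
\Big(d^{O(K^2\log(1/\eps)/\eps^2)}+(K/\eps)^{O(K^2\log(K/\eps)/\eps^2)}\Big)
\log(1/\delta).
\]
Its output $h$ lies in $\cC_K$ and satisfies $\err_D(h)\le\OPT_K+\eps$ with
probability at least $1-\delta$.
\end{theorem}

Since $\ln(K/\eps)\le2\sqrt{K/\eps}$, the second exponent is
$O(K^3/\eps^{2.5})$. Thus Theorem~\ref{thm:main} contains
\cite[Theorem~1.1]{TV26} for all values of the parameters. The proof relies only
on textbook properties of Hermite polynomials and on the inequalities of
Chebyshev and Hoeffding. Section~\ref{sec:one}, which the main proof does not
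use, gives the sharper bound for $K=1$. We do not treat the separate refinement
for intersections in \cite{TV26}.

\subsection{Algorithm overview}

The learners of \cite{DKKTZ21,TV26} share an outline:
\begin{enumerate}
\item Fit a polynomial $P$ of degree $k$ to the labels.
\item Let $V$ be the span of the leading eigenvectors of
$\E[\nabla P\,\nabla P^\top]$.
\item Search a net of hypotheses whose normals lie in $V$.
\end{enumerate}
The difficulty is to keep $\dim V$ small. If $P$ is the least-squares fit, the
matrix in Step~2 can have trace of order $k$. Keeping the eigenvalues above
$\eps^2/K$ then gives only $\dim V=O(Kk/\eps^2)$, which is too weak.

Tikhonov and Vasilyan overcome this in Step~1, where they minimize a logistic
loss with two regularizers. Their analysis needs uniform convergence for this
convex program, a perturbation argument at its approximate minimizer, the
Gaussian Poincar\'e inequality, and approximating polynomials with controlled
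gradients. It yields $\dim V=O(K^2/\eps^{2.5})$.

We keep the least-squares polynomial, whose coefficients are plain
expectations, and change Step~2 instead. Given $V$, weight each Hermite term of
$P$ in the gradient matrix by $1/n$, where $n$ is the degree of the term in the
variables \emph{outside} $V$. Call the result $M_V$. If $M_V$ has no large
eigenvalue, then no $K$ further directions explain much more of $P$ than $V$
does. Otherwise we add a top eigenvector to $V$ and recompute.

To see that this stops early, charge each term its squared coefficient times
$1+\frac12+\dots+\frac1n$. Moving a variable of degree $a$ into $V$ lowers this
harmonic sum by at least $a/n$, which is exactly the weight that $M_V$ gives the
term in that direction. So each step lowers the total charge by at least the
top eigenvalue. The initial charge is at most $1+\ln k$, and therefore
$\dim V=O(K\log k/\eps^2)$. This count replaces all four ingredients listed
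above.

\begin{algorithm}[H]
\caption{Greedy Proper Learner}\label{alg}
\begin{algorithmic}[1]
\State \textbf{Input:} $K$, $\eps$, $\delta$, and examples from $D$
\State Set $\tau\gets\eps/6$,
$k\gets\lceil32K^2\tau^{-2}\ln(2/\tau)\rceil$, $\eta\gets\tau^2/K$,
$V\gets\{0\}$
\State Compute an estimate $P$ of the degree-$k$ Hermite expansion of the labels
(Lemma~\ref{lem:estimate})
\While{the matrix $M_V$ of Definition~\ref{def:M} has an eigenvalue above
$\eta$}
\State $V\gets V+\R u$, where $u$ is a top unit eigenvector of $M_V$
\EndWhile
\State Build the set $\cH$ of Lemma~\ref{lem:cover} for $V$, with
$\theta=\tau/K$
\State Draw $N_2=\lceil\tau^{-2}(2^K+K\ln|\cH|+\ln(4/\delta))\rceil$ fresh
examples
\For{$(h_1,\dots,h_K)\in\cH^K$}
\State Let $B$ map each sign pattern of $(h_1,\dots,h_K)$ to its majority label
on these examples
\EndFor
\State \Return the candidate $B(h_1,\dots,h_K)$ with the least empirical error
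\end{algorithmic}
\end{algorithm}

\subsection{Related Work}

\paragraph{Proper learning.}
The closest work is \cite{TV26}. From it and from \cite{DKKTZ21} we take the
three-step outline and the idea of averaging a classifier over the discarded
directions. The final search, with a majority vote in each cell, is as in
\cite{TV26}. Gradient matrices are also used to reduce dimension for agnostic
learning with queries \cite{DKKTZ24}.

\paragraph{Growing a subspace.}
Enlarging a subspace using statistics conditioned on the current one is an
established method \cite{CKM21,DIKZ25}. Liu, Wang and Yan \cite{LWY26} use a
gradient matrix with the same $1/n$ weights in a proper approximation scheme
for ReLU networks. They branch over eigenvectors and measure progress toward
the unknown target. Our stopping argument is in the style of weak regularity
lemmas \cite{FK99}, and Schrijver \cite{Sch12} proves by compactness a related
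statement for homogeneous polynomials. What we have not found elsewhere is the
harmonic potential and the resulting bound in Lemma~\ref{lem:greedy}.

\paragraph{Polynomial approximation.}
Estimating low-degree coefficients goes back to \cite{LMN93}. The polynomial in
Lemma~\ref{lem:approx} is the construction of \cite{PSW26}, which builds on
\cite{KOS08} and is also used in \cite{TV26}. For functions of halfspaces it can
be analyzed without Gaussian surface area, and we include that analysis.

\section{Notation}

We write $w\cdot x$ and $\|w\|$ for the Euclidean inner product and norm, and
$x_V$ for the projection of $x$ onto a subspace $V$. A \emph{halfspace} is a
constant $\pm1$ or a function $\sign(w\cdot x+t)$ with $\|w\|=1$, where
$\sign(0)=1$. The class $\cC_K$ consists of all $B(f_1,\dots,f_K)$ with
halfspaces $f_j$ and $B:\{\pm1\}^K\to\{\pm1\}$. Requiring the normals to lie in
$V$ gives $\cC_{K,V}$. Run-times count operations on real numbers. In bounds of
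the form $d^{O(\cdot)}$, read the base as $\max\{d,2\}$.

Throughout, $x$ and $z$ are independent standard Gaussian vectors. For
functions, $\ip FG:=\E[F(x)G(x)]$ and $\|F\|_p:=(\E|F(x)|^p)^{1/p}$. The
polynomials of degree at most $k$ form the space $\cP_k$, and $F_{\le k}$ is the
orthogonal projection of $F$ onto it. We put $g(x):=\E[y\mid x]$, so that
$|g|\le1$ and
\begin{equation}\label{eq:err}
\err_D(h)=\tfrac12\big(1-\ip hg\big).
\end{equation}
Conditional expectation given $x_V$ is denoted by
\[
\Pi_VF(x):=\E_z\,F(x_V+z_{V^\perp}).
\]
By Jensen's inequality, $\|\Pi_VF\|_1\le\|F\|_1$.

Let $H_0,H_1,\dots$ be the normalized Hermite polynomials. Given an orthonormal
basis $b_1,\dots,b_d$ of $\R^d$ and a multi-index $\alpha$, put
$H_\alpha(x):=\prod_iH_{\alpha_i}(b_i\cdot x)$, $|\alpha|:=\sum_i\alpha_i$ and
$\widehat F(\alpha):=\ip F{H_\alpha}$.

\begin{fact}[Hermite polynomials; see {\cite[Chapter~11]{OD14}}]\label{fact}
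In every orthonormal basis:
\begin{enumerate}
\item[(a)] The $H_\alpha$ are an orthonormal basis of $L_2$, and those with
$|\alpha|\le k$ span $\cP_k$.
\item[(b)] $H_j'=\sqrt j\,H_{j-1}$. Hence
$\|b_i\cdot\nabla F\|_2^2=\sum_\alpha\alpha_i\widehat F(\alpha)^2$ for every
polynomial $F$.
\item[(c)] If $b_1,\dots,b_r$ span $V$, then $\Pi_VH_\alpha=H_\alpha$ when
$\alpha_{r+1}=\dots=\alpha_d=0$, and $\Pi_VH_\alpha=0$ otherwise.
\item[(d)] For $\rho\in(0,1)$, the operator
$T_\rho F(x):=\E_zF(\rho x+\sqrt{1-\rho^2}\,z)$ satisfies
$T_\rho H_\alpha=\rho^{|\alpha|}H_\alpha$.
\end{enumerate}
\end{fact}

\section{Proper Learning of Boolean Functions of Halfspaces}

We start with three standard tools, in which $\tau,\delta\in(0,1/2)$. They are
proved in Appendices~\ref{app:estimate} and~\ref{app:approx}.

\begin{lemma}[Estimating Hermite coefficients]\label{lem:estimate}
Let $k\ge1$. With $d^{O(k)}\tau^{-2}\log(1/\delta)$ examples and time, one can
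compute $P\in\cP_k$ such that $\|P\|_2\le1$ always, and
$\|P-g_{\le k}\|_2\le\tau$ with probability at least $1-\delta/2$.
\end{lemma}

\begin{lemma}[Nearby halfspaces]\label{lem:close}
In any dimension, for unit vectors $w,w'$ and reals $t,t'$,
\[
\Pr[\sign(w\cdot x+t)\ne\sign(w'\cdot x+t')]\le\|w-w'\|+|t-t'|.
\]
\end{lemma}

\begin{lemma}[Gaussian $L_1$ approximation]\label{lem:approx}
If $k\ge32K^2\tau^{-2}\ln(2/\tau)$, then every $f\in\cC_K$ has an $S\in\cP_k$
with $\|f-S\|_1\le\tau$ and $\|S\|_2\le1$.
\end{lemma}

\subsection{Greedy Reduction to a Low-Dimensional Subspace}

Fix $P\in\cP_k$ and a subspace $V$ of dimension $r$. An orthonormal basis is
\emph{adapted} to $V$ if its first $r$ vectors span $V$. In such a basis, let
\[
n(\alpha):=\alpha_{r+1}+\dots+\alpha_d,
\qquad
P_n:=\sum_{\alpha:\,n(\alpha)=n}\widehat P(\alpha)H_\alpha .
\]
The parts $P_n$ depend on $V$ but not on the adapted basis. Indeed,
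$P_0+\dots+P_n$ is the orthogonal projection of $P$ onto the polynomials in
$\cP_k$ whose degree in $x_{V^\perp}$ is at most $n$.

\begin{definition}[Weighted gradient matrix and potential]\label{def:M}
Let $s_n:=1+\frac12+\dots+\frac1n$, with $s_0:=0$. Set
\[
M_V:=\sum_{n=1}^k\frac1n\,
\E\big[(\nabla P_n)_{V^\perp}(\nabla P_n)_{V^\perp}^\top\big],
\qquad
\Phi(V):=\sum_{n=1}^ks_n\|P_n\|_2^2 .
\]
\end{definition}

By Fact~\ref{fact}(a,b), in \emph{every} adapted basis and for every $i>r$,
\begin{equation}\label{eq:coord}
b_i^\top M_Vb_i=\sum_{\alpha:\,n(\alpha)\ge1}
\frac{\alpha_i}{n(\alpha)}\,\widehat P(\alpha)^2,
\qquad
\Phi(V)=\sum_\alpha s_{n(\alpha)}\,\widehat P(\alpha)^2 .
\end{equation}

\begin{lemma}[Greedy subspace]\label{lem:greedy}
Let $P\in\cP_k$ with $\|P\|_2\le1$, and let $\eta>0$. The while loop of
Algorithm~\ref{alg} ends in time $d^{O(k)}$ with $\dim V\le(1+\ln k)/\eta$. For
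this $V$ and every subspace $U\supseteq V$,
\begin{equation}\label{eq:regular}
\|\Pi_UP-\Pi_VP\|_2^2\le\eta\,(\dim U-\dim V).
\end{equation}
\end{lemma}

\begin{proof}
Consider a step that adds $u$ to a subspace $V$ of dimension $r$. The range of
$M_V$ lies in $V^\perp$, so $u\perp V$ and we can choose an adapted basis with
$b_{r+1}=u$. This basis is also adapted to $V+\R u$, for which $n(\alpha)$
becomes $n(\alpha)-\alpha_{r+1}$. We have $s_n-s_{n-a}\ge a/n$ whenever $n\ge1$
and $0\le a\le n$. Hence \eqref{eq:coord} gives
\[
\Phi(V)-\Phi(V+\R u)
=\sum_\alpha\big(s_{n(\alpha)}-s_{n(\alpha)-\alpha_{r+1}}\big)
\widehat P(\alpha)^2
\ge u^\top M_Vu>\eta .
\]
Since $0\le\Phi\le s_k\le1+\ln k$, there are at most $(1+\ln k)/\eta$ steps.

Now let $V$ be the final subspace, $r=\dim V$ and $q=\dim U$. Choose a basis
adapted to both $V$ and $U$. By Fact~\ref{fact}(c), $\Pi_UP-\Pi_VP$ consists of
the terms of $P$ with $\alpha_{r+1}+\dots+\alpha_q=n(\alpha)\ge1$. Therefore
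\[
\|\Pi_UP-\Pi_VP\|_2^2
\le\sum_{\alpha:\,n(\alpha)\ge1}
\frac{\alpha_{r+1}+\dots+\alpha_q}{n(\alpha)}\,\widehat P(\alpha)^2
=\sum_{i=r+1}^qb_i^\top M_Vb_i\le(q-r)\eta ,
\]
where the last inequality is the stopping condition.

The loop has at most $d$ steps. Each rewrites $P$ in an adapted basis by a
linear substitution, computes $M_V$ from the Hermite coefficients by
Fact~\ref{fact}(a,b), and finds a top eigenvector.\footnote{Exact eigenvectors
are not needed. Symmetric Gaussian elimination on $\eta I-M_V$, restricted to
$V^\perp$, either certifies the stopping condition or yields a unit $u\perp V$
with $u^\top M_Vu>\eta$. The proof uses nothing else about $u$.}
This takes time polynomial in $\dim\cP_k=\binom{d+k}k\le(d+1)^k$.
\end{proof}

A function of $K$ halfspaces uses at most $K$ directions beyond $V$, so
\eqref{eq:regular} limits what it can gain from them.

\begin{theorem}[Low-dimensional reduction]\label{thm:structural}
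Let $P\in\cP_k$ satisfy $\|P\|_2\le1$ and $\|P-g_{\le k}\|_2\le\tau$, and let
$V$ be given by Lemma~\ref{lem:greedy} with $\eta=\tau^2/K$. Suppose that
$f\in\cC_K$ and $S\in\cP_k$ satisfy $\|f-S\|_1\le\tau$ and $\|S\|_2\le1$. Then
some $h\in\cC_{K,V}$ has $\err_D(h)\le\err_D(f)+2\tau$.
\end{theorem}

\begin{proof}
Let $U$ be the span of $V$ and the normals of $f$. Then $\Pi_Uf=f$ and
$\dim U-\dim V\le K$. Put $\Delta:=\Pi_U-\Pi_V$. By Fact~\ref{fact}(c), $\Delta$
is an orthogonal projection that maps $\cP_k$ into itself. In particular,
$\ip{\Delta S}g=\ip{\Delta S}{g_{\le k}}$. Using $|g|\le1$, the Cauchy--Schwarz
inequality and \eqref{eq:regular}, we get
\begin{align*}
\ip{f-\Pi_Vf}g
&=\ip{\Delta(f-S)}g+\ip{\Delta S}{g_{\le k}-P}+\ip S{\Delta P}\\
&\le2\|f-S\|_1+\|g_{\le k}-P\|_2+\|\Delta P\|_2
\;\le\;2\tau+\tau+\sqrt{K\eta}\;=\;4\tau .
\end{align*}
By definition, $\Pi_Vf$ is the average over $z$ of the functions
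$h_z(x):=f(x_V+z_{V^\perp})$. So $\ip{h_z}g\ge\ip fg-4\tau$ for some $z$, and
\eqref{eq:err} gives $\err_D(h_z)\le\err_D(f)+2\tau$. Passing from $f$ to $h_z$
turns each $\sign(w\cdot x+t)$ into $\sign(w_V\cdot x+t+w\cdot z_{V^\perp})$,
which is constant or has its normal in $V$. Thus $h_z\in\cC_{K,V}$.
\end{proof}

\subsection{Finite Search in the Greedy Subspace}

A crude grid is enough for the last step.

\begin{lemma}[Grid of halfspaces]\label{lem:cover}
Let $r=\dim V$ and $\theta\in(0,1)$. There is an explicit set $\cH$ of at most
$2+(1+2/\theta^2)(1+4\sqrt r/\theta)^r$ halfspaces with normals in $V$ such that
every halfspace with normal in $V$ disagrees with some member of $\cH$ with
probability at most $2\theta$.
\end{lemma}

\begin{proof}
Include both constants; this settles $r=0$. Otherwise fix orthonormal
coordinates on $V$. As normals, take the nonzero points of
$\frac{\theta}{2\sqrt r}\mathbb Z^r\cap[-1,1]^r$, scaled to unit length. As
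thresholds, take $\theta\mathbb Z\cap[-1/\theta,1/\theta]$.

Consider $\sign(w\cdot x+t)$ with $w\in V$. If $|t|>1/\theta$, then by
Chebyshev's inequality it differs from a constant with probability at most
$\theta^2$. Otherwise round $t$ and the coordinates of $w$ toward zero. This
moves $t$ by at most $\theta$ and $w$ by at most $\theta/2$. Rescaling to unit
length moves the normal by at most another $\theta/2$. Now apply
Lemma~\ref{lem:close}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Error.} Let $\cG\subseteq\cC_K$ be the set of all Boolean functions of $K$
members of $\cH$, so $|\cG|\le2^{2^K}|\cH|^K$. For a fixed tuple, the majority
labels minimize the empirical error, however ties are broken. The output
$\widehat h$ therefore minimizes the empirical error over $\cG$.

The $N_2$ fresh examples are independent of $\cG$. By Hoeffding's inequality,
all empirical errors on $\cG$ are within $\tau$ of the true errors, except with
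probability $2|\cG|e^{-2N_2\tau^2}\le\delta/2$. So with probability at least
$1-\delta$, this holds and Lemma~\ref{lem:estimate} succeeds. Assume both.

Take any $f\in\cC_K$. Lemma~\ref{lem:approx} and Theorem~\ref{thm:structural}
give $h\in\cC_{K,V}$ with $\err_D(h)\le\err_D(f)+2\tau$. Replace each of its
halfspaces using Lemma~\ref{lem:cover}. The result $h'\in\cG$ disagrees with $h$
with probability at most $2K\theta=2\tau$. Hence
\[
\err_D(\widehat h)\le\err_D(h')+2\tau\le\err_D(h)+4\tau\le\err_D(f)+6\tau .
\]
Taking the infimum over $f$ gives $\err_D(\widehat h)\le\OPT_K+\eps$.

\emph{Resources.} Since $k\ge K/\tau$, any factor $2^K\poly(K/\eps)$ is at most
$d^{O(k)}$. Computing $P$ and $V$ thus takes $d^{O(k)}\log(1/\delta)$ examples
and time. By Lemma~\ref{lem:greedy}, we always have
\[
\dim V\le R:=K(1+\ln k)/\tau^2=O\big(K\log(K/\eps)/\eps^2\big).
\]
It follows that $|\cH|\le(K/\eps)^{O(R)}$ and
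$N_2\le2^K\poly(K/\eps)\log(1/\delta)$. Drawing the fresh examples and
projecting them onto $V$ again costs at most $d^{O(k)}\log(1/\delta)$. After
that, each of the $|\cH|^K$ tuples takes time $O(N_2KR+2^K)$. The search
therefore takes time $(K/\eps)^{O(KR)}\log(1/\delta)$, as claimed.
\end{proof}

\section{Proper Learning of a Single Halfspace}\label{sec:one}

For $K=1$, the mollification method of \cite{DKN10} saves a logarithm in the
degree. Appendix~\ref{app:one} proves the version we need.

\begin{lemma}[Gaussian $L_1$ approximation of a halfspace]\label{lem:one}
There is an absolute constant $C\ge1$ such that, for $\tau\in(0,1/2)$ and
$k\ge C\tau^{-2}$, every halfspace $f$ has an $S\in\cP_k$ with
$\|f-S\|_1\le\tau$ and $\|S\|_2\le1$.
\end{lemma}

\begin{theorem}[Proper learning of halfspaces]
For $K=1$, the guarantee of Theorem~\ref{thm:main} can be met with
$d^{O(1/\eps^2)}\log(1/\delta)$ examples and time
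$\big(d^{O(1/\eps^2)}+(1/\eps)^{O(\log(1/\eps)/\eps^2)}\big)\log(1/\delta)$.
\end{theorem}

\begin{proof}
The class $\cC_1$ is the class of halfspaces. Run Algorithm~\ref{alg} with
$k=\lceil C\tau^{-2}\rceil$, and use Lemma~\ref{lem:one} in place of
Lemma~\ref{lem:approx} in the proof of Theorem~\ref{thm:main}.
\end{proof}

\appendix

\section{Estimating Hermite Coefficients}\label{app:estimate}

\begin{proof}[Proof of Lemma~\ref{lem:estimate}]
We use the median of means. Let $m:=\dim\cP_k\le(d+1)^k$. For $|\alpha|\le k$,
the variable $yH_\alpha(x)$ has mean $\widehat g(\alpha)$ and second moment $1$.
By Chebyshev's inequality, its average over $\lceil4m/\tau^2\rceil$ examples is
within $\tau/\sqrt m$ of $\widehat g(\alpha)$ with probability at least $3/4$.
By Hoeffding's inequality, a median $c_\alpha$ of $\lceil8\ln(2m/\delta)\rceil$
independent averages misses this accuracy with probability at most
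$\delta/(2m)$.

So with probability at least $1-\delta/2$, the polynomial
$Q:=\sum_{|\alpha|\le k}c_\alpha H_\alpha$ has $\|Q-g_{\le k}\|_2\le\tau$. Output
$P:=Q/\max\{1,\|Q\|_2\}$, the projection of $Q$ onto the unit ball. That ball is
convex and contains $g_{\le k}$, so projecting does not increase the distance to
$g_{\le k}$. The number of examples and the time are
$\poly(m)\,\tau^{-2}\log(1/\delta)$.
\end{proof}

\section{Approximating Functions of Halfspaces}\label{app:approx}

\begin{proof}[Proof of Lemma~\ref{lem:close}]
The standard normal density is below $1$, so changing the threshold costs at
most $|t-t'|$. We may thus assume $t=t'$, and also $\|w-w'\|\le1$. The vectors
$a:=(w+w')/2$ and $b:=(w-w')/2$ are orthogonal, with $\|a\|^2=1-\|b\|^2\ge3/4$.
Hence $a\cdot x$ is independent of $b\cdot x$ and has density below $1$. The two
signs can differ only if $|a\cdot x+t|\le|b\cdot x|$. This event has probability
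at most $2\,\E|b\cdot x|\le2\|b\|=\|w-w'\|$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:approx}]
Let $\rho:=1-\tau^2/(32K^2)$ and $x':=\rho x+\sqrt{1-\rho^2}\,z$. Let $f_j$ be a
nonconstant halfspace of $f$, with normal $w$. As functions of
$(x,z)\in\R^{2d}$, both $f_j(x)$ and $f_j(x')$ are halfspaces with the same
threshold. Their unit normals $(w,0)$ and $(\rho w,\sqrt{1-\rho^2}\,w)$ are at
distance $\sqrt{2(1-\rho)}=\tau/(4K)$. Lemma~\ref{lem:close} and a union bound
give
\[
\|f-T_\rho f\|_1\le2\Pr[f(x)\ne f(x')]\le\tau/2 .
\]
Take $S:=(T_\rho f)_{\le k}$. Since $\|f\|_2=1$, Fact~\ref{fact}(a,d) gives
$\|S\|_2\le1$ and
\[
\|T_\rho f-S\|_1\le\|T_\rho f-S\|_2\le\rho^k\le e^{-k(1-\rho)}\le\tau/2 .
\qedhere
\]
\end{proof}

\section{Approximating a Single Halfspace}\label{app:one}

This appendix serves only Section~\ref{sec:one}. We smooth as in \cite{DKN10}
and then truncate the Hermite expansion; compare \cite[Section~4.2]{PSW26}.

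\begin{proof}[Proof of Lemma~\ref{lem:one}]
It suffices to treat $f(s)=\sign(s+t)$ in one variable and then substitute
$s=w\cdot x$. Let $Y$ have the even density $\kappa(s)$ proportional to
$(\sin(s/4)/s)^4$. Then $\E|Y|<\infty$, and the characteristic function of $Y$
vanishes outside $[-1,1]$. Fourier inversion gives $|\kappa^{(j)}|\le1/\pi$ for
all $j\ge0$.

Put $\sigma:=\tau/(4\,\E|Y|)$ and $\phi(s):=\E\,\sign(s+t+\sigma Y)$. Then
$|\phi|\le1$, and Lemma~\ref{lem:close} gives
$\|f-\phi\|_1\le2\sigma\,\E|Y|=\tau/2$. Since
$\phi'(s)=(2/\sigma)\,\kappa((s+t)/\sigma)$, we have
$|\phi^{(j)}|\le\sigma^{-j}$. Gaussian integration by parts gives
$\widehat\phi(j)=\E[\phi^{(j)}]/\sqrt{j!}$. So for $j\ge6/\sigma^2$,
\[
\widehat\phi(j)^2\le\frac{\sigma^{-2j}}{j!}
\le\Big(\frac e{j\sigma^2}\Big)^j\le2^{-j}.
\]
Let $k\ge\max\{6/\sigma^2,4/\tau^2\}$ and $S:=\phi_{\le k}$. Then $\|S\|_2\le1$
and $\|\phi-S\|_2^2\le2^{-k}\le\tau^2/4$, so $\|f-S\|_1\le\tau$.
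\end{proof}

\end{document}
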